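# Short proofs of the conjugate property and canonical forms in dead-ending misère play

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson, Milley, Nowakowski, Renault and Santos proved that dead-ending misère games have unique reduced forms. They deduced that, in the dicot and dead-ending universes, every inverse is the conjugate. We prove the stronger statement that $G+H\ge 0$ implies $G\ge\overline H$. This follows from one short induction on arbitrary game forms, with no reduction theory. We also give a short, independent proof of the reduced-form theorem. All lemmas, including the comparison test, are proved from the definitions.

## 1. Results

Games are short partizan games in misère play: a player who cannot move wins. We write $G^L$ and $G^R$ for typical options, $\overline G$ for the conjugate (the players exchange roles), and $=$ for identity of forms. The *rank* of a game is the height of its tree. Its *followers* are the positions in that tree, including the game itself.

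A *Left end* is a game with no Left option. It is *dead* if all its followers are Left ends. Right ends are defined likewise. Let $\mathcal E$ be the set of *dead-ending* games, in which every follower that is an end is dead. Let $\mathcal D\subset\mathcal E$ be the set of *dicots*, in which the only such follower is $0$.

In this paper a *universe* is a nonempty set $\mathcal U$ of games closed under options, sums, conjugates, and forming $\{S\mid T\}$ from finite nonempty $S,T\subseteq\mathcal U$. Both $\mathcal D$ and $\mathcal E$ are universes, and every universe contains $\mathcal D$.

Write $W_1(G)$ if Left wins $G$ moving first, and $W_2(G)$ if she wins moving second. Fix a universe $\mathcal U$. For arbitrary games $G,H$, define
$$G\le H\quad\text{if}\quad W_i(G+X)\Rightarrow W_i(H+X)\ \text{ for all }X\in\mathcal U,\ i\in\{1,2\}.$$
Write $G\equiv H$ if $G\le H\le G$.

**Theorem A.** *Let $\mathcal U\subseteq\mathcal E$ be a universe, and let $G,H\in\mathcal U$. Then*
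$$G+H\ge0\quad\Longrightarrow\quad G\ge\overline H. \tag{1}$$
*Consequently $\mathcal U$ has the conjugate property: $G+H\equiv0$ implies $H\equiv\overline G$.*

**Theorem B.** *Let $\mathcal U$ be $\mathcal D$ or $\mathcal E$. Every game in $\mathcal U$ is equivalent to exactly one reduced game in $\mathcal U$. That game is obtained by the rules of Section 4, and has least rank among the equivalent games in $\mathcal U$.*

### Previous work

The conjugate property for $\mathcal D$ and $\mathcal E$, and Theorem B for $\mathcal E$, are the main results of Larsson, Milley, Nowakowski, Renault and Santos [4]. Theorem B for $\mathcal D$ is due to Dorbec, Renault, Siegel and Sopena [2]. The proofs in [4] import the comparison theorem of [5] and the invertibility of ends from [6].

To prove the conjugate property, [4] puts $G$ and $H$ in reduced form. It matches their options using a cyclic chain of inequalities, following Ettinger [3], and treats options that reverse through ends separately.

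Siegel [9] later obtained simplest forms in every universe by augmenting games with formal "tombstone" options. Davies and Yadav [1] used these to prove the conjugate property for every universe. Theirs is the simplest earlier proof that I know. It needs:

- the comparison test and the additive theory for augmented games;
- existence and uniqueness of their simplest forms;
- Ettinger's chain argument;
- a case analysis of tombstones.

### What is new

As far as I know, implication (1) is new. Earlier proofs induct on the equation $G+H\equiv0$. The comparison test gives only *inequalities* between options, so those proofs need simplest forms and the chain argument to recover equations. Inducting on the inequality makes this unnecessary. Only the ordinary comparison test and the invertibility of ends are used. I do not reprove the result of [1] for universes outside $\mathcal E$.

For Theorem B, the rules and the statement are those of [2, 4], and the simplification is in the proof. One argument justifies all five rules in both universes. The uniqueness proof uses no inverses or cancellation, and one application of symmetry replaces the case analysis of end-reversible options in [4].

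Section 2 is a compact version of the known comparison argument of [8, 5]. Lemma 4 is from [6], and Lemma 6 is from [4]. Their proofs are included so that Theorems A and B depend on no outside result.

## 2. Comparison

Fix a universe $\mathcal U$. The games being compared in this section need not belong to it. Define
$$G\lhd H\quad\text{if}\quad W_2(G+X)\Rightarrow W_1(H+X)\ \text{ for all }X\in\mathcal U.$$
In the language of [8], this says that $H$ is not downlinked to $G$. The following facts are immediate and will be used freely.

- $G^L\lhd G\lhd G^R$ for all options of $G$.
- If $G\le G'\lhd H'\le H$, then $G\lhd H$.
- Conjugation reverses both $\le$ and $\lhd$.
- If $G\le H$ and $K\in\mathcal U$, then $G+K\le H+K$.

Following [9], call $G$ *Left strong* if $W_1(G+X)$ holds for every Left end $X\in\mathcal U$. Define *Right strong* symmetrically. Left ends are Left strong, and so is any game that is $\ge$ a Left strong game. Whether a game is Left strong depends only on its set of Left options.

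**Lemma 1.** *$G\le H$ if and only if both of the following hold.*

*(i) $G^L\lhd H$ for every $G^L$, and $G\lhd H^R$ for every $H^R$.*

*(ii) If $G$ is a Left end, then $H$ is Left strong. If $H$ is a Right end, then $G$ is Right strong.*

*Proof.* Necessity follows from the facts above. For sufficiency, induct on $X\in\mathcal U$. If $W_1(G+X)$ holds, then $G$ and $X$ are both Left ends, or some $W_2(G^L+X)$ holds, or some $W_2(G+X^L)$ holds. We get $W_1(H+X)$ from (ii), from (i), or by induction, respectively. Symmetrically, if Right wins $H+X$ moving first, then he wins $G+X$ moving first. ∎

**Lemma 2.** *$G\lhd H$ if and only if $G\le H^L$ for some $H^L$, or $G^R\le H$ for some $G^R$.*

*Proof.* The "if" direction follows from the facts above. The converse needs two observations.

First, define the *adjoint* of a game $K$ recursively as the dicot $K^\circ=\{(K^R)^\circ\mid (K^L)^\circ\}$, where an empty side is given the single option $0$. The second player wins $K+K^\circ$. Indeed, suppose Right starts. He has a move. Left answers by moving to some $K'+(K')^\circ$ with $K'$ an option of $K$, and wins by induction. The only exception is his move to $K+0$ when $K$ is a Left end, and then she wins at once. The case where Left starts is symmetric.

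Second, call $X\in\mathcal U$ an *$i$-witness* for $A\not\le B$ if $W_i(A+X)$ holds and $W_i(B+X)$ fails. If $X$ is a 2-witness, then
$$X'=\{X\mid 0,\ (B^L)^\circ\}$$
is a 1-witness, where $B^L$ ranges over all Left options. Left wins $A+X'$ by moving to $A+X$. In $B+X'$ her move to $B+X$ loses, and her move to $B^L+X'$ is answered by $B^L+(B^L)^\circ$. Symmetrically, a 1-witness $X$ gives the 2-witness $\{0,(A^R)^\circ\mid X\}$. So whenever $A\not\le B$, witnesses of both kinds exist.

Now suppose that $G\not\le H^L$ for every $H^L$, and $G^R\not\le H$ for every $G^R$. Choose 1-witnesses $X_j$ for the former relations and 2-witnesses $Y_k$ for the latter. Put
$$T=\bigl\{\,Y_k,\ \{0\mid H^\circ\}\ \bigm|\ X_j,\ \{G^\circ\mid0\}\,\bigr\}\in\mathcal U,$$
where all the chosen witnesses are included. Right has a move in $G+T$, and each of his moves loses:

- Left answers $G^R+T$ with the corresponding $G^R+Y_k$.
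- She wins $G+X_j$ moving first.
- She answers $G+\{G^\circ\mid0\}$ with $G+G^\circ$.

Likewise Left has a move in $H+T$, and each of her moves loses:

- Right answers $H^L+T$ with the corresponding $H^L+X_j$.
- He wins $H+Y_k$ moving first.
- He answers $H+\{0\mid H^\circ\}$ with $H+H^\circ$.

Thus $W_2(G+T)$ holds and $W_1(H+T)$ fails, so $G\lhd H$ is false. ∎

Together the two lemmas give the comparison tests of [4].

**Corollary 3.** *$G\ge H$ if and only if all of the following hold.*

1. *If $H$ is Left strong then so is $G$, and if $G$ is Right strong then so is $H$.*
2. *For each $H^L$, some $G^L\ge H^L$ or some $H^{LR}\le G$.*
3. *For each $G^R$, some $H^R\le G^R$ or some $G^{RL}\ge H$.*

Condition 1 is written $\hat o(G)\ge\hat o(H)$ in [4]. In $\mathcal D$ it just compares the outcomes of $G$ and $H$.

## 3. Proof of Theorem A

Let $\mathcal U\subseteq\mathcal E$ be a universe.

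**Lemma 4.** *If $E\in\mathcal U$ is an end, then $E+\overline E\equiv0$.*

*Proof.* We may assume that $E$ is a Left end. Since $S=E+\overline E$ is its own conjugate, it suffices to prove $0\le S$. We use Lemma 1. Each Right option of $S$ has the form $E^R+\overline E$, and by induction
$$0\equiv E^R+\overline{E^R}\lhd E^R+\overline E.$$

It remains to show that $S$ is Left strong. Let $X\in\mathcal U$ be a Left end. Since $E$ and $X$ are dead, Left only ever moves in the component $\overline E$ of $S+X$. Moving first, she follows a shortest path from $\overline E$ to $0$. Right needs at least as many moves to exhaust $E$. So Left is the first player unable to move, and she wins. ∎

**Proof of (1).** Suppose $0\le G+H$, and induct on $\operatorname{rank}G+\operatorname{rank}H$. The conclusion $\overline H\le G$ is equivalent to $\overline G\le H$, so the statement is symmetric in $G$ and $H$.

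If $H$ is an end, Lemma 4 gives $\overline H\le G+H+\overline H\equiv G$. By symmetry we may therefore assume that neither game is an end. Condition (ii) of Lemma 1 for $\overline H\le G$ is then vacuous, and we check (i).

For each $G^R$ we have $0\le G+H\lhd G^R+H$. Since $0$ has no options, Lemma 2 says that some Left option of $G^R+H$ is $\ge0$. Apply the induction hypothesis to that option:

- if $0\le G^{RL}+H$, then $\overline H\le G^{RL}\lhd G^R$;
- if $0\le G^R+H^L$, then $\overline H\lhd\overline{H^L}\le G^R$.

Thus $\overline H\lhd G^R$ for every $G^R$. Exchanging $G$ and $H$ gives $\overline G\lhd H^R$, that is, $\overline{H^R}\lhd G$, for every $H^R$. The games $\overline{H^R}$ are the Left options of $\overline H$, so (i) holds. ∎

**Proof of the conjugate property.** If $G+H\equiv0$, then also $\overline G+\overline H\equiv0$. Applying (1) to $H+G$ and to $\overline G+\overline H$ gives $H\ge\overline G$ and $\overline G\ge H$. ∎

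As in [4], the impartial case follows.

**Corollary 5.** *Impartial games, modulo impartial games, have the conjugate property.*

*Proof.* Renault [7] proved that two impartial games are equivalent modulo impartial games if and only if they are equivalent modulo $\mathcal D$. Apply Theorem A with $\mathcal U=\mathcal D$. ∎

## 4. Proof of Theorem B

Now let $\mathcal U$ be $\mathcal D$ or $\mathcal E$. This section does not use Section 3. Every definition and statement made for Left has a mirror image for Right.

A Left option $A$ of $G$ is *reversible through $B$* if $B$ is a Right option of $A$ and $B\le G$. It is *end-reversible* if some such $B$ is a Left end. Write $G\setminus A$ for $G$ with the Left option $A$ deleted.

Because ends in $\mathcal U$ are dead, we have two useful facts:

- Deleting options from an end in $\mathcal U$ leaves a game in $\mathcal U$.
- A game in $\mathcal U$ with a reversible option is not an end.

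### The rules

The *perfect murders* of [4] are $M_0=0$ and $M_n=\{\ \mid 0,M_{n-1}\}$.

**Lemma 6.** *If $E\in\mathcal E$ is a Left end and $1\le\operatorname{rank}E\le n$, then $M_n\le E$.*

*Proof.* Both games are nonzero Left ends, so by Lemma 1 we need only $M_n\lhd E^R$ for each $E^R$. If $E^R=0$, it is a Right option of $M_n$. Otherwise $M_n\lhd M_{n-1}\le E^R$ by induction. ∎

Suppose $G\ge B$ for some Left end $B\in\mathcal U$. Define the *standard Left option* $N$ for $G$ as follows.

- In $\mathcal D$, let $N=*=\{0\mid0\}$.
- In $\mathcal E$, let $N=\{\ \mid M_n\}$, where $n$ is least with $M_n\le G$. By Lemma 6, or trivially if $B=0$, this $n$ exists and is at most $\operatorname{rank}B$.

In both cases $N$ depends only on the equivalence class of $G$, and $\operatorname{rank}N\le1+\operatorname{rank}B$. The only Right option of $N$ is a Left end that is $\le G$, so $N\lhd G$. For every Left end $X\in\mathcal U$, the game $N+X$ is either $*$ or a nonzero dead Left end, so Left wins it moving second. Hence any game with $N$ as a Left option is Left strong.

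The reduction rules, for a Left option $A$ of $G\in\mathcal U$, are the following.

- **R1.** If $A\le A'$ for another Left option $A'$, delete $A$.
- **R2.** If $A$ is reversible through a game $B$ that is not a Left end, replace $A$ by all the $B^L$.
- **R3.** If $A$ is end-reversible, and $G\setminus A$ is Left strong and belongs to $\mathcal U$, delete $A$.
- **R4.** If $G=\{A\mid C\}$ with $A$ and $C$ both end-reversible, replace $G$ by $0$.
- **R5.** If $A$ is end-reversible, replace it by $N$.

In R3 the game $G$ is itself Left strong. So "$G\setminus A$ is Left strong" says exactly that $A$ is not *fundamental* in the sense of [4].

A game is *reduced* if no rule, for either player, changes any of its followers.

Standard options are reduced. This is clear for $*$. Within $\{\ \mid M_n\}$ only R1 could apply, but $0$ and $M_j$ are incomparable for $j\ge1$. Indeed, moving second, Left wins $M_j$ and loses $0$, whereas she wins $*$ and loses $M_j+*$.

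### Existence

**Lemma 7.** *Each rule turns $G\in\mathcal U$ into an equivalent game $G'\in\mathcal U$ of no greater rank.*

*Proof.* Membership in $\mathcal U$ is explicit in R3 and R4. For the other rules, either $G'$ has options for both players, all in $\mathcal U$, or it comes from an end by deleting an option. The rank claim is clear, using the bound on $\operatorname{rank}N$ for R5.

For equivalence, first consider any rule other than R4. Then $G$ and $G'$ have the same Right options. Every Left option of $G'$ is $\lhd G$, since $B^L\lhd B\le G$ and $N\lhd G$. If $G'$ is a Left end, then the rule is R3 and $G$ is Left strong. Lemma 1 gives $G'\le G$.

For $G\le G'$, the only nontrivial condition in Lemma 1 is $A\lhd G'$. In R1 we have $A\le A'\lhd G'$. In the other rules, let $B\le G$ be the game through which $A$ reverses, taken to be a Left end in R3 and R5. Since $A\lhd B$, it suffices to prove $B\le G'$. We check the conditions of Lemma 1.

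- Each $B^L$ is a Left option of $G'$, so $B^L\lhd G'$.
- Each Right option of $G'$ is some $G^R$, and $B\le G\lhd G^R$.
- If $B$ is a Left end, then the rule is R3 or R5, so $G'$ is Left strong.
- If $G'$ is a Right end, then so is $G$, and so $B$ is Right strong.

This equivalence argument did not use that $G$ or $G'$ belongs to $\mathcal U$. For R4 we may therefore apply the argument for R3 once for each player, obtaining $\{A\mid C\}\equiv\{\ \mid C\}\equiv0$. ∎

To reduce $G\in\mathcal U$, first reduce its options, by induction on rank. The result is equivalent to $G$ by Lemma 1. It lies in $\mathcal U$: this is automatic unless $G$ is an end, and within a dead end only R1 applies, leaving a dead end.

Now apply rules at the root for as long as they change the game. All options remain reduced. To see that the process stops, count the nodes of the game tree, but count each player's standard option at the root, if present, as a single node. The standard options stay fixed, because the equivalence class does. Every change lowers this count, since R2 never applies to $N$, and R5 replaces an option with at least two nodes.

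So the process ends at a reduced game that is equivalent to $G$ and has no greater rank.

### Uniqueness

Let $G\equiv H$ be reduced games in $\mathcal U$. We prove $G=H$ by induction on the sum of their ranks.

**Step 1: $G$ and $H$ have the same irreversible options.** Let $A$ be an irreversible Left option of $G$. Then $A\lhd H$ and no $A^R$ is $\le H$. By Lemma 2, $A\le A'$ for some Left option $A'$ of $H$.

The option $A'$ is irreversible too. Otherwise, since R2 does not apply, it reverses through a Left end $B\le H$. Then $A\le A'\lhd B$. As $B$ has no Left option, Lemma 2 gives some $A^R\le B\le G$, a contradiction.

The same argument now gives $A'\le A''$ for some Left option $A''$ of $G$. Since R1 does not apply, $A''=A$. Thus $A\equiv A'$, and $A=A'$ by induction. The other cases are symmetric.

**Step 2: neither game has an option that the other lacks.** We claim:

> If $G$ has a Left option $A$ that $H$ lacks, then $A$ is end-reversible and is the only Left option of $G$. Moreover, $G$ has a Right option that $H$ lacks.

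By Step 1, $A$ is reversible. By R2 and R5, the only possible reversible Left option of either game is their common standard option $N$. So $A=N$, and $G\setminus A$ has exactly the same Left options as $H$.

Since $A$ is end-reversible, $G$ is Left strong. Hence so are $H$ and $G\setminus A$. As R3 does not apply, $G\setminus A\notin\mathcal U$. But $G\setminus A$ has a Right option, and all its options lie in $\mathcal U$. It must therefore be a Left end, and so $H$ is a Left end too. If every Right option of $G$ were one of $H$, then $G\setminus A$ would come from the end $H$ by deleting options, and would lie in $\mathcal U$. This proves the claim.

If such an $A$ existed, the claim and its mirror image would give $G=\{A\mid C\}$ with both options end-reversible. Then R4 would apply, a contradiction. By symmetry, $G=H$.

Finally, every game in $\mathcal U$ equivalent to a reduced game $G$ reduces to $G$, and reduction never increases rank. So $G$ has least rank in its class. This proves Theorem B. ∎

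## Appendix: strength is a finite test

For completeness, we prove the criterion of [4] that makes Corollary 3 effective in $\mathcal E$. It was not needed above.

**Proposition 8.** *A game $G\in\mathcal E$ of rank $k\ge1$ is Left strong modulo $\mathcal E$ if and only if $W_1(G)$ and $W_1(G+M_{k-1})$ both hold.*

*Proof.* Necessity is clear. Conversely, suppose Right has a winning strategy in $G+X$ with Left starting, where $X\in\mathcal E$ is a nonzero Left end. Left moves only in $G$, hence at most $k$ times. So Right makes at most $k-1$ moves. These moves bring $X$ to $0$, since he finishes with no move available.

Right can copy this strategy in $G+M_{k-1}$. He plays $M_i\to0$ when the strategy moves the $X$ component to $0$. He plays $M_i\to M_{i-1}$ for each of the at most $k-2$ earlier moves in that component. Thus $W_1(G+M_{k-1})$ fails. ∎

## References

1. A. Davies and V. Yadav, Invertibility in the misère multiverse, *Electron. J. Combin.* 32(4) (2025), #P4.10. arXiv:2410.06924.
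2. P. Dorbec, G. Renault, A. N. Siegel and É. Sopena, Dicots, and a taxonomic ranking for misère games, *J. Combin. Theory Ser. A* 130 (2015).
3. J. M. Ettinger, *Topics in Combinatorial Games*, PhD thesis, University of Wisconsin–Madison, 1996.
4. U. Larsson, R. Milley, R. J. Nowakowski, G. Renault and C. P. Santos, Progress on misère dead ends: game comparison, canonical form, and conjugate inverses, arXiv:1807.11297 (2018). See also their Reversibility, canonical form, and invertibility in dead-ending misère play, in *Games of No Chance 6*, MSRI Publ. 71 (2025).
5. U. Larsson, R. J. Nowakowski and C. P. Santos, Absolute combinatorial game theory, arXiv:1606.01975.
6. R. Milley and G. Renault, Dead ends in misère play: the misère monoid of canonical numbers, *Discrete Math.* 313 (2013). arXiv:1212.6435.
7. G. Renault, Binary dicots, a core of dicot games, *Integers* 15 (2015), #G1.
8. A. N. Siegel, Misère canonical forms of partizan games, in *Games of No Chance 4*, MSRI Publ. 63 (2015).
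9. A. N. Siegel, On the general dead-ending universe of partizan games, in *Games of No Chance 6*, MSRI Publ. 71 (2025). arXiv:2312.16259.
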